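\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\R{{\mathbb R}}
\def\X{{\mathcal X}}
\def\B{{\mathcal B}}
\def\G{{\mathcal G}}
\def\OO{{\mathcal O}}
\def\I{{\mathbf 1}}
\def\z{\zeta}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Rare events for typical observables on hyperbolic attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the extremes of a typical smooth observable, whose maximum lies at an atypical point of the attractor. For every mixing uniformly hyperbolic attractor with its SRB measure, in any dimension, we prove that the exceedances of such an observable are asymptotically Poisson, with a polynomial error in total variation. We then show that the predicted Weibull law for the maxima, with exponent given by the partial dimensions of the attractor, is false. On every strange attractor of codimension one, the exponent is determined by one of finitely many periodic orbits, and generically it differs from the predicted value. Moreover, the maxima have no limit law under linear normalisation, and we identify the max-semistable laws that appear instead. For a mixing Anosov diffeomorphism of any dimension, a limit law exists for typical observables if and only if the map preserves a volume.
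\end{abstract}

\maketitle

\section{Introduction}

Let $f:\X\to\X$ preserve a probability measure $\mu$, and let $\phi:\X\to\R$ be a quantity recorded along orbits. Extreme value theory asks when the process $X_j=\phi\circ f^j$ exceeds a high level, and how
$$M_n=\max\{X_0,\ldots,X_{n-1}\}$$
is distributed. Most rigorous answers concern observables which are decreasing functions of the distance to a chosen point $\z$. The exceedances are then visits to small balls. For many chaotic systems they are asymptotically Poisson for $\mu$-almost every $\z$, and for some systems every $\z$ is understood. Freitas, Freitas, Todd and Vaienti \cite{FFTV16} treated all points for the Manneville--Pomeau map: the limit is Poisson at non-periodic points and compound Poisson at repelling periodic ones, while the Extremal Index (EI) vanishes at the neutral fixed point.

In applications one chooses the observable, such as a coordinate or an energy, and $\z$ is wherever it happens to be largest on the attractor. This is usually on the edge of the attractor, where results for $\mu$-almost every point say nothing. The last example of \cite{FFTV16} already shows the effect: $\phi(x)=1-x$, like all its $C^1$-small perturbations, selects the neutral fixed point.

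For such \emph{physical observables}, Holland, Vitolo, Rabassa, Sterk and Broer \cite{HVRSB12} proposed a Weibull law. Let $u_\phi$ be the maximum of $\phi$ on the attractor, $k$ the unstable dimension and $d_s$ the (fractal) partial dimension in the stable direction. The prediction is that, for suitable $a_n>0$,
\begin{equation}\label{eq:prediction}
\mu\big(a_n(M_n-u_\phi)\le -t\big)\to e^{-t^\delta}\quad(t>0),\qquad\text{where}\quad \delta=\frac k2+d_s.
\end{equation}
Lucarini, Faranda, Wouters and Kuna \cite{LFWK14} derived the same exponent heuristically for generic observables of Axiom~A systems, and suggested using it to measure dimensions. Both papers allow for exceptions, which \cite{LFWK14} attributes to very special geometrical configurations. The prediction is discussed at length in the monograph \cite{Book16}, and has been used to interpret atmospheric models \cite{GBL17}.

Three assertions are combined in \eqref{eq:prediction}: the extremes behave as for an independent sequence, a linear normalisation exists, and the exponent is given by the dimensions. We prove the first for every mixing hyperbolic attractor. We show that the second fails for every strange attractor of codimension one, and that the third fails for an open and dense set of them.

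\subsection{Typical observables and their point processes}

Throughout, $\X$ is a connected smooth $d$-dimensional submanifold of $\R^N$ without boundary, possibly $\R^N$ itself, and $f$ is a $C^2$ diffeomorphism of $\X$ onto an open subset of $\X$. We fix a compact, topologically mixing, uniformly hyperbolic attractor $\Lambda$ which is not a single point. The Anosov case $\Lambda=\X$ is allowed. We write $\mu$ for the SRB measure of $\Lambda$, $E^u\oplus E^s$ for the splitting, $k=\dim E^u\ge1$, and $J^uf^n=|\det Df^n|_{E^u}|$.

For $\phi\in C^2(\X)$ and $a\in\R^N$ put
$$\phi_a(x)=\phi(x)+\langle a,x\rangle .$$
We say that a property holds for \emph{typical observables} if, for every $\phi\in C^2(\X)$, it holds for $\phi_a$ for Lebesgue almost every $a$. Such a property is prevalent in the sense of \cite{HSY92}. Taking $\phi=0$, it holds for almost every linear functional. Taking $\phi(x)=-|x|^2$, it holds, up to an additive constant, for $-|x-z|^2$ for almost every $z\in\R^N$.

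Given an observable $\phi$, set
$$U(u)=\{x\in\Lambda:\phi(x)>u\},\qquad p(u)=\mu(U(u)),\qquad T(t)=p(u_\phi-t).$$
For levels $u_n<u_\phi$ tending to $u_\phi$, the \emph{Rare Events Point Process} (REPP) is the random counting measure on $[0,\infty)$ with an atom at $jp(u_n)$ for each $j\ge0$ such that $X_j>u_n$. We say that $\phi$ has a \emph{classical limit law} if $a_n(M_n-b_n)$ has a non-degenerate limit in distribution for some $a_n>0$ and $b_n\in\R$.

\subsection{Main results}

The first theorem needs no assumption on dimensions, conformality or bunching.

\begin{theorem}\label{thm:poisson}
There is $\kappa>0$, depending only on the system and its embedding, such that typical observables have the following property. For all $u<u_\phi$ sufficiently close to $u_\phi$ and all $n\ge1$, the law of $(\I_{X_j>u})_{0\le j<n}$ is within total variation distance
$$n\,p(u)^{1+\kappa}$$
of that of $n$ independent Bernoulli variables of mean $p(u)$. In particular, the REPP converges in distribution to the Poisson process of intensity $1$, the EI is $1$, and
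\begin{equation}\label{eq:iid}
\sup_{u\in\R}\big|\mu(M_n\le u)-\mu(X_0\le u)^n\big|\to0 .
\end{equation}
\end{theorem}

The law of $M_n$ is therefore determined by the tail $T$. Suppose first that $\dim E^s=1$ and $\Lambda\ne\X$. We then call $\Lambda$ a \emph{strange attractor of codimension one}; the Plykin and DA attractors are examples. A point of $\Lambda$ is a \emph{boundary point} if it is an endpoint of an open arc of its stable manifold that is disjoint from $\Lambda$. Let $\B$ be the set of periodic boundary points. For $\omega\in\B$ of period $q$, put
\begin{equation}\label{eq:delta}
J_\omega=J^uf^q(\omega),\qquad \lambda_\omega=\|Df^q|_{E^s(\omega)}\|,\qquad \delta_\omega=\frac k2+\frac{\log J_\omega}{|\log\lambda_\omega|}.
\end{equation}

\begin{theorem}\label{thm:codim}
Let $\Lambda$ be a strange attractor of codimension one. Then $\B$ is finite, and there is a $C^2$-open set $\G$ containing the typical observables such that every $\phi\in\G$ has the following properties.
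\begin{enumerate}
\item[(a)] The maximum of $\phi$ on $\Lambda$ is attained at a single point, which lies on $W^u(\omega)$ for some $\omega\in\B$.
\item[(b)] There is a positive, continuous, non-constant function $P$ of period $|\log\lambda_\omega|$ such that
$$T(t)=t^{\delta_\omega}\big(P(\log t)+o(1)\big)\quad\text{as }t\to0 .$$
\item[(c)] There is no classical limit law for $\phi$. Along $n_j=\lfloor\lambda_\omega^{-j\delta_\omega}\rfloor$, for all $t>0$,
$$\mu\big(\lambda_\omega^{-j}(M_{n_j}-u_\phi)\le -t\big)\to\exp\big(-t^{\delta_\omega}P(\log t)\big).$$
\end{enumerate}
Every $\omega\in\B$ occurs for a non-empty open set of observables.
\end{theorem}

When $\dim E^s=1$, the stable partial dimension of $\mu$ is, by \cite{LY85},
$$d_s=\frac{\chi^u(\mu)}{\chi^s(\mu)}\le 1,\qquad\text{where}\quad \chi^u(\mu)=\int\log J^uf\,d\mu,\quad \chi^s(\mu)=-\int\log\|Df|_{E^s}\|\,d\mu .$$
So the exponent \eqref{eq:delta} has the form predicted in \eqref{eq:prediction}, but with a periodic orbit in place of the SRB measure. This changes its value.

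\begin{theorem}\label{thm:formula}
\begin{enumerate}
\item[(a)] Let $\Lambda$ be a strange attractor of codimension one. Among the $C^2$ maps in a $C^1$ neighbourhood of $f$, there is a $C^1$-open and $C^1$-dense set for which the continuation of $\Lambda$ satisfies $\delta_\omega\ne k/2+d_s$ for all $\omega\in\B$.
\item[(b)] Every number in $(1/2,\infty)$ occurs as $\delta_\omega$ for a strange attractor of a $C^\infty$ diffeomorphism of the two-torus.
\end{enumerate}
\end{theorem}

On a surface, \eqref{eq:prediction} gives $\delta\le3/2$ whichever notion of dimension is used for $d_s$. Part (b) thus rules out all versions of the formula.

In the Anosov case the maximum is a critical point of the observable, and there is a dichotomy in every dimension. Let $\mu_-$ be the SRB measure of $f^{-1}$.

\begin{theorem}\label{thm:anosov}
Suppose that $\Lambda=\X$. Then one of the following holds.
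\begin{enumerate}
\item[(a)] The map $f$ preserves a volume with continuous positive density, and typical observables have a Weibull limit law of exponent $d/2$.
\item[(b)] The map $f$ preserves no such volume, typical observables have no classical limit law, and they satisfy $\liminf_{t\to0}\log T(t)/\log t>d/2$.
\end{enumerate}
If $\dim E^s=1$, then in both cases $\log T(t)/\log t\to\frac12\big(k+\chi^u(\mu_-)/\chi^s(\mu_-)\big)$ for typical observables.
\end{theorem}

\begin{corollary}
If $\dim E^s=1$, and in particular if $\X$ is a surface, typical observables have a classical limit law if and only if $f$ is a volume-preserving Anosov diffeomorphism.
\end{corollary}

\begin{remark}
In the solenoid studied in \cite{HVRSB12} the rates of expansion and contraction are constant. All invariant measures then have the same ratio of exponents, so that example cannot distinguish a periodic orbit from $\mu$.
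\end{remark}

\begin{remark}
When $\Lambda\neq\X$ and $\dim E^s\ge2$, Theorem~\ref{thm:poisson} applies, but we do not determine $T$. We also make no claim about flows, or about non-uniformly hyperbolic attractors such as H\'enon's.
\end{remark}

\subsection{Comments on earlier work and on the proofs}

Poisson laws for Axiom~A systems go back to Hirata \cite{H93}. For balls around $\mu$-typical points see, among others, \cite{CC13,PS16}. For homogeneous and other rapidly mixing systems see \cite{DFL22}, and for all points of a toral automorphism see \cite{CFFHN15}. Other target sets are treated in \cite{HV20} under abstract hypotheses, and in \cite{CHN21} for toral automorphisms, billiards and coupled expanding maps. We know of no earlier theorem for typical smooth observables on general hyperbolic attractors.

Oscillating tails have been observed before. Holland and Sterk \cite{HS21} obtained max-semistable laws for dynamical examples, and del Amo, Datseris and Holland \cite{ADH24} documented the failure of regular variation for the measure of balls on several attractors. The pointwise dimension of a physical measure at a periodic orbit is expressed through the exponents of that orbit in the recent preprint \cite{Pre26}. The finiteness of $\B$ is classical \cite{NP73,P84}. Theorem~\ref{thm:codim} shows that these orbits govern typical observables and gives the exact asymptotics.

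The main difficulty is to exclude short returns in Theorem~\ref{thm:poisson}. We have no doubling property for $T$. Most of the mass of $U(u)$ may therefore lie on unstable leaves that barely enter it, and it is not enough to control the recurrence of the maximiser. Instead we average over $a$, and prove that an event of small probability which depends only on the future remains unlikely given an exceedance (Proposition~\ref{prop:future}). The reason is that, by convexity, the maximiser of $\phi_a$ over \emph{any} finite family of unstable discs moves transversally to the stable leaves as $a$ varies. This yields a maximal inequality which is uniform in the family, and choosing the family at random recovers the law of an exceedance.

Three standard devices enter this argument: sliding paraboloids, as in the Alexandrov--Bakelman--Pucci estimate (see \cite{S07}); the covering proof of the Hardy--Littlewood inequality; and random sampling in the spirit of Clarkson and Shor \cite{CS89}. It occupies Section~\ref{sec:future}. Theorem~\ref{thm:poisson} is deduced in Section~\ref{sec:poisson} by the Chen--Stein method, and the tails are analysed in Section~\ref{sec:tail}.

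\section{The future of an exceedance}\label{sec:future}

\subsection{Standard facts}

We use the following properties of hyperbolic attractors; see \cite{B75,KH95,PS82}. The numbers $\alpha,\theta\in(0,1)$ and the exponents $\sigma_0,\beta,\kappa_i>0$ below depend only on the system and its embedding. Constants $c,C>0$ may change from line to line, and $\asymp$ means equality up to such constants.

\smallskip
\noindent(H1) Local unstable manifolds are contained in $\Lambda$. Local stable and unstable manifolds are $C^2$ discs which vary continuously in the $C^2$ topology, and the splitting is $\alpha$-H\"older. Hence, if $x,x'\in\Lambda\cap B(z,r)$ lie on one local stable manifold and $z\in\Lambda$, then
\begin{equation}\label{eq:chord}
\dist\big(x-x',E^s(z)\big)\le Cr^\alpha|x-x'|.
\end{equation}

\noindent(H2) Each $z\in\Lambda$ has arbitrarily small neighbourhoods $R$ in $\Lambda$, called \emph{rectangles}, which are identified with $D\times K$ by $(x,y)\mapsto W^s_{loc}(x)\cap W^u_{loc}(y)$. Here $D$ is a closed disc in $W^u(z)$ and $K$ is a compact neighbourhood of $z$ in $\Lambda\cap W^s_{loc}(z)$. We call $W_y=D\times\{y\}$ a \emph{plaque}. The stable holonomy from $D$, with its volume $m$, to $W_y$, with its volume $m_y$, has a positive Jacobian which is continuous in $(x,y)$. Moreover
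\begin{equation}\label{eq:product}
d\mu|_R=\rho(x,y)\,dm(x)\,d\nu(y),
\end{equation}
with $\rho$ continuous and positive, and $\nu$ a finite measure on $K$. (Continuity follows from the uniformly convergent product formulas for the conditional densities and the holonomy Jacobians.)

\smallskip
\noindent(H3) The measure $\mu$ is the unique equilibrium state of $-\log J^uf$, whose pressure is $0$. For small fixed $\eps$, the sets $B_n(z,\eps)=\{x\in\Lambda:|f^jx-f^jz|\le\eps,\ 0\le j\le n\}$ satisfy $\mu(B_n(z,\eps))\asymp1/J^uf^n(z)$.

\smallskip
\noindent(H4) For a Markov partition, cylinders on the coordinates $[-\ell,\ell]$ have diameter at most $C\theta^\ell$ and measure at least $C^{-\ell-1}$. If $A$ depends on the coordinates $\le j$ and $A'$ on the coordinates $\ge j+\ell$, then $\mu(A\cap A')=(1+O(\theta^\ell))\mu(A)\mu(A')$.

\smallskip
By (H4), $\mu(B(z,r))\ge cr^{\sigma_0}$ for some $\sigma_0$, all $z\in\Lambda$ and all $r\le1$. So every $C^2$ observable satisfies
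\begin{equation}\label{eq:lower}
T(t)\ge ct^{\sigma_0}\qquad(0<t\le1).
\end{equation}

\subsection{Quadratic maxima}

Fix $\phi\in C^2(\X)$. For a non-empty compact set $\Gamma\subset\Lambda$ and $L\ge1$, let $G_L(\Gamma)$ be the closed set of $a\in\R^N$ for which there is $\z(a)\in\Gamma$ with
\begin{equation}\label{eq:quad}
\phi_a(x)\le\phi_a(\z(a))-\frac{|x-\z(a)|^2}{2L}\qquad\text{for all }x\in\Gamma .
\end{equation}

\begin{lemma}\label{lem:convex}
The map $\z$ is $L$-Lipschitz on $G_L(\Gamma)$. For every ball $\OO\subset\R^N$ we have $\Leb(\OO\setminus G_L(\Gamma))\le C/L$, with $C$ independent of $\Gamma$ and $L$.
\end{lemma}

\begin{proof}
Adding \eqref{eq:quad} for $a$ at $x=\z(b)$ and for $b$ at $x=\z(a)$ gives
$$|\z(a)-\z(b)|^2\le L\langle a-b,\z(a)-\z(b)\rangle .$$
Thus $\z$ is $L$-Lipschitz and, on expanding the square, $a\mapsto a-\z(a)/L$ is $1$-Lipschitz on $G_L(\Gamma)$.

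We claim that the latter map is onto $\R^N$. The function $h(a)=\max_\Gamma\phi_a$ is Lipschitz, so for any $v\in\R^N$ some $a$ maximises $h(a)-\frac L2|a-v|^2$. Let $z$ maximise $\phi_a$ on $\Gamma$. For all $b$,
$$h(a)+\langle z,b-a\rangle\le h(b)\le h(a)+L\langle a-v,b-a\rangle+\tfrac L2|b-a|^2 ,$$
which forces $z=L(a-v)$. For $x\in\Gamma$, combine the upper bound with $\phi_b(x)\le h(b)$ at $b=a+(x-z)/L$. This gives \eqref{eq:quad} with $\z(a)=z$, and $v=a-\z(a)/L$ as claimed.

The map moves points by at most $\max_\Lambda|x|/L$. So the image of $\OO\cap G_L(\Gamma)$ contains the concentric ball whose radius is smaller than that of $\OO$ by this amount. Since a $1$-Lipschitz map does not increase volume, the lemma follows.
\end{proof}

In particular, almost every $a_0$ belongs to some $G_L(\Lambda)$. Fix such an $a_0$, with maximiser $\z_0$. By \eqref{eq:quad}, $\phi_{a_0}|_{W^u(\z_0)}$ has negative definite Hessian at $\z_0$. By (H1), we can choose a small rectangle $R=D\times K$ around $\z_0$, then a ball $\OO$ around $a_0$ and a level $u_0$, so that the following hold for all $a\in\OO$ and $y\in K$.
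\begin{enumerate}
\item[(L1)] $u_0<\max_\Lambda\phi_a$, and $\phi_a\le u_0$ on $\Lambda\setminus R$.
\item[(L2)] The plaque $W_y$ is contained in a $C^2$ graph over a fixed ball of $E^u(\z_0)$, and in this chart the Hessian of $\phi_a$ lies between $-C\,\mathrm{Id}$ and $-c\,\mathrm{Id}$. The maximum $\Phi_y(a)$ of $\phi_a$ on $W_y$ is attained at a single point $w_y(a)$, at distance at least $c$ from $\partial W_y$.
\end{enumerate}
Countably many such balls $\OO$ cover almost all of $\R^N$. Until the end of Section~\ref{sec:poisson} we work in one of them, allow constants to depend on these choices, and normalise $\nu(K)=1$.

\subsection{A maximal inequality for maximisers}

Call a Borel set $E\subset R$ \emph{saturated} if $E=E_0\times K$. By (H2), $m_y(E\cap W_y)\asymp m(E_0)\asymp\mu(E)$. For $w\in W_y$ define
$$E^*(w)=\sup_{r>0}r^{-k}\,m_y\big(E\cap W_y\cap B(w,r)\big),$$
and note that $E^*\le C$. If $\Gamma$ is a finite union of plaques, let $\z_\Gamma(a)$ be the maximiser of $\phi_a$ on $\Gamma$, ties being broken by listing the plaques in some order.

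\begin{lemma}\label{lem:maximal}
There are $\kappa_1,C>0$ such that, for every finite union of plaques $\Gamma$ and every saturated set $E$,
$$\int_\OO E^*(\z_\Gamma(a))\,da\le C\mu(E)^{\kappa_1}.$$
\end{lemma}

\begin{proof}
We may assume that $\mu(E)$ is positive and small. Put
$$N'=N(1+1/\alpha),\qquad \kappa_1=\frac1{N'+2},\qquad L=\mu(E)^{-\kappa_1},\qquad r_*=c_*L^{-1/\alpha},$$
where $c_*$ is a small constant. Write $\z=\z_\Gamma$ and
$$Z=\{a\in\OO\cap G_L(\Gamma):E^*(\z(a))>1/L\}.$$
By Lemma~\ref{lem:convex} it suffices to prove $\Leb(Z)\le C/L$.

Radii $r\ge r_*$ contribute at most $Cr_*^{-k}\mu(E)<1/L$ to the supremum defining $E^*$. So for each $a\in Z$ there is $r(a)<r_*$ such that the intersection $\Delta(a)$ of $B(\z(a),r(a))$ with the plaque $W_y$ of $\z(a)$ satisfies
\begin{equation}\label{eq:dense}
m_y(E\cap\Delta(a))>r(a)^k/L .
\end{equation}
Cover $\OO$ by $CL^{N'}$ balls of diameter $r_*/L$. Let $Q$ be one which meets $Z$, and choose $z\in\z(Z\cap Q)$. By Lemma~\ref{lem:convex}, $\Delta(a)\subset B(z,2r_*)$ for all $a\in Z\cap Q$. Let $V$ be the orthogonal complement of $E^s(z)$ in $T_z\X$, a $k$-dimensional subspace of $\R^N$. Since $E^u$ and $E^s$ are continuous and transverse, the orthogonal projection of any $v\in V$ to $E^u(w)$ has length at least $c|v|$ whenever $|w-z|\le r_*$.

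Let $a,b\in Z\cap Q$ be distinct, with $a-b\in V$. The point $\z(b)$ is critical for $\phi_b$ on its plaque. So the gradient of $\phi_a$ along that plaque at $\z(b)$ is the projection of $a-b$, and has length at least $c|a-b|$. By (L2),
$$\phi_a(\z(a))\ge\phi_a(\z(b))+c|a-b|^2 .$$
Adding $\phi_b(\z(b))\ge\phi_b(\z(a))$, we obtain
\begin{equation}\label{eq:monotone}
\langle a-b,\z(a)-\z(b)\rangle\ge c|a-b|^2 .
\end{equation}

Suppose that $x\in\Delta(a)$ and $x'\in\Delta(b)$ have the same projection to $D$, and write $r=r(a)+r(b)$. Then $|x-x'|\le L|a-b|+r$. As $a-b$ is orthogonal to $E^s(z)$, \eqref{eq:chord} and \eqref{eq:monotone} give
$$c|a-b|\le r+Cr_*^\alpha\big(L|a-b|+r\big).$$
Since $r_*^\alpha L=c_*^\alpha$, a sufficiently small choice of $c_*$ yields
\begin{equation}\label{eq:close}
|a-b|\le C_1\big(r(a)+r(b)\big),
\end{equation}
with $C_1$ independent of $\Gamma$ and $E$.

Now let $V'$ be a translate of $V$. By the Vitali covering lemma there are points $a_i\in Z\cap Q\cap V'$ such that the closed balls in $V'$ with centres $a_i$ and radii $C_1r(a_i)$ are disjoint, and their fivefold enlargements cover $Z\cap Q\cap V'$. No two of these points satisfy \eqref{eq:close}. Hence the sets $\Delta(a_i)$ have disjoint projections to $D$. By \eqref{eq:dense} and (H2),
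$$\Leb_k(Z\cap Q\cap V')\le C\sum_i r(a_i)^k\le CL\,m(E_0)\le CL\mu(E).$$
Integrating over the translates and summing over $Q$ gives $\Leb(Z)\le CL^{N'+1}\mu(E)=C/L$.
\end{proof}

\subsection{From maximisers to exceedances}

Write $U_a(u)=\{x\in\Lambda:\phi_a(x)>u\}$.

\begin{proposition}\label{prop:future}
Let $E$ be saturated and $0<p\le1/2$. There is a Borel function $F:\OO\to[0,\infty)$ with
$$\int_\OO F(a)\,da\le C\big(\mu(E)^{\kappa_1}|\log p|+p\big)$$
such that $\mu(E\cap U_a(u))\le F(a)\,\mu(U_a(u))$ whenever $a\in\OO$, $u\ge u_0$ and $\mu(U_a(u))\ge p$.
\end{proposition}

\begin{proof}
Let $y_1,\ldots,y_n$ be independent with law $\nu$, let $\Gamma=W_{y_1}\cup\cdots\cup W_{y_n}$, and let $F_n(a)$ be the expectation of $E^*(\z_\Gamma(a))$. By Lemma~\ref{lem:maximal},
\begin{equation}\label{eq:Fn}
\int_\OO F_n(a)\,da\le C\mu(E)^{\kappa_1}\qquad\text{for every }n .
\end{equation}

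Fix $a$ and put $e(y)=E^*(w_y(a))$, $H_s=\{y:\Phi_y(a)>s\}$ and $\xi=\nu(H_s)$. If exactly one sample $y_j$ falls in $H_s$, then $\z_\Gamma(a)=w_{y_j}(a)$. Consequently
$$F_n(a)\ge n(1-\xi)^{n-1}\int_{H_s}e\,d\nu .$$
If $\xi>1/2$ take $n=1$, and if $0<\xi\le1/2$ take the power of two with $1/4<n\xi\le1/2$. In both cases $n\le1/\xi$ and $n(1-\xi)^{n-1}\ge1/(8\xi)$. Let $S(a)$ be the sum of $F_n(a)$ over the powers of two $n\le p^{-2}$. Using $e\le C$ when $\xi<p^2$, we get
\begin{equation}\label{eq:layer}
\int_{H_s}e\,d\nu\le8S(a)\,\nu(H_s)+Cp^2\qquad\text{for all }s .
\end{equation}

By (L1), $U_a(u)\subset R$. By (L2), $U_a(u)\cap W_y$ contains, and is contained in, balls of $W_y$ with centre $w_y(a)$ and radius comparable to $(\Phi_y(a)-u)_+^{1/2}$. So \eqref{eq:product} gives
$$\mu(U_a(u))\asymp\int(\Phi_y(a)-u)_+^{k/2}\,d\nu(y),\qquad
\mu(E\cap U_a(u))\le C\int(\Phi_y(a)-u)_+^{k/2}\,e(y)\,d\nu(y).$$
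Multiply \eqref{eq:layer} by $\frac k2(s-u)^{k/2-1}$ and integrate over $u<s<\max_\Lambda\phi_a$. The result is
$$\mu(E\cap U_a(u))\le CS(a)\,\mu(U_a(u))+Cp^2 .$$
By \eqref{eq:Fn}, the function $F=C(S+p)$ has the required properties.
\end{proof}

\section{Application to the Poisson limit}\label{sec:poisson}

\subsection{Absence of short returns}

\begin{lemma}\label{lem:short}
There is $\kappa_2>0$ such that, for almost every $a\in\OO$ and all $u$ sufficiently close to $\max_\Lambda\phi_a$ from below, the set $U=U_a(u)$ and its measure $p$ satisfy
$$\sum_{1\le n\le(\log p)^2}\mu(U\cap f^{-n}U)\le p^{1+\kappa_2}.$$
\end{lemma}

\begin{proof}
Almost every $a$ lies in some $G_L(\Lambda)$. For such $a$, with $t=\max_\Lambda\phi_a-u$, we have $\diam U\le2\sqrt{2Lt}$ by \eqref{eq:quad}. So $p\to0$ as $t\to0$ and, by \eqref{eq:lower},
\begin{equation}\label{eq:diam}
\diam U\le p^\beta\quad\text{for small }t,\qquad\text{where }\beta=1/(3\sigma_0).
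\end{equation}

Let $E_i$ be the smallest saturated set containing
$$\{x\in R:|x-f^nx|\le2^{-\beta i}\text{ for some }1\le n\le i^2\}.$$
It is compact. For $x$ and $n$ as in this definition and $i$ large, the Anosov closing lemma gives $z=f^nz\in\Lambda$ with $|f^jx-f^jz|\le C2^{-\beta i}$ for $0\le j\le n$. Since $f$ is Lipschitz, $x\in B_{n+\ell}(z,\eps)$ with $\ell=\lfloor\kappa_3i\rfloor$. As $R$ is small, the points of $R$ on the local stable manifold of $x$ belong to $B_{n+\ell}(z,2\eps)$. By expansivity, the sets $B_n(z,\eps)$ with $z=f^nz$ are disjoint, so (H3) gives $\sum_{z=f^nz}1/J^uf^n(z)\le C$. Using (H3) again,
$$\mu(E_i)\le C\sum_{n\le i^2}\ \sum_{z=f^nz}\frac1{J^uf^{n+\ell}(z)}\le Ci^2\theta^{\kappa_3i}.$$

Let $F^{(i)}$ be the function given by Proposition~\ref{prop:future} for $E_i$ and $2^{-i-1}$. Then $\int_\OO F^{(i)}\le C2^{-3\kappa_2i}$ for some $\kappa_2>0$. By the Borel--Cantelli lemma, almost every $a$ satisfies $F^{(i)}(a)\le2^{-2\kappa_2i}$ for all large $i$.

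Choose $i$ with $2^{-i-1}<p\le2^{-i}$. By \eqref{eq:diam}, $U\cap f^{-n}U\subset U\cap E_i$ for $1\le n\le i^2$. For small $p$ we have $i^2\ge(\log p)^2$, so the sum in the statement is at most $i^22^{-2\kappa_2i}p\le p^{1+\kappa_2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poisson}}

We use \cite[Theorem 2]{AGG89} in the following form. Let $I_0,\ldots,I_{n-1}$ be indicator variables of mean $p'$, let $g\ge1$, and set
$$b_1=n(2g+1)p'^2,\qquad b_2=\sum_{0<|i-j|\le g}\mathbb E(I_iI_j),\qquad
b_3=\sum_j\mathbb E\big|\mathbb E\big(I_j\mid I_i:|i-j|>g\big)-p'\big| .$$
Then $(I_j)_j$ is within total variation distance $4(b_1+b_2+b_3)$ of a family of independent Poisson variables of mean $p'$.

Let $a$, $u$, $U$ and $p$ be as in Lemma~\ref{lem:short}. A function of one variable with second derivative at most $-c$ takes values in a given interval of length $\eta$ on a set of length $O(\sqrt\eta)$. Applying this along lines in the charts of (L2), and using \eqref{eq:product}, we obtain
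\begin{equation}\label{eq:annulus}
\mu(u\le\phi_a\le u+\eta)\le C\sqrt\eta\qquad(u>u_0).
\end{equation}
Let $U'$ be the union of the cylinders on $[-\ell,\ell]$ contained in $U$, and let $p'=\mu(U')$. By (H4) and \eqref{eq:annulus}, we can choose $\ell=O(|\log p|)$ so that $\theta^\ell\le p$ and $\mu(U\setminus U')\le p^2$.

Take $I_j=\I_{U'}\circ f^j$ and $g=3\ell$. Then $b_1\le Cnp^2|\log p|$, and $b_2\le2np^{1+\kappa_2}$ by Lemma~\ref{lem:short}. The variable $I_j$ depends on the coordinates $[j-\ell,j+\ell]$, while the $I_i$ with $|i-j|>g$ depend on those outside $[j-2\ell,j+2\ell]$. For cylinders $A^-$ and $A^+$ to the left and right of this last interval, (H4) gives
$$\mu(A^-\cap f^{-j}U'\cap A^+)=(1+O(\theta^\ell))\,p'\mu(A^-)\mu(A^+)=(1+O(\theta^\ell))\,p'\mu(A^-\cap A^+).$$
Hence $b_3\le Cnp^2$. Replacing $U'$ by $U$, and the Poisson variables by Bernoulli variables of mean $p$, costs $O(np^2)$. This proves the total variation bound for any $\kappa<\min\{1,\kappa_2\}$.

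Taking $n=O(1/p)$ gives the convergence of the REPP. For each $\tau>0$, the bound also gives \eqref{eq:iid} with the supremum restricted to the levels with $np(u)\le\tau$. By \eqref{eq:annulus}, for large $n$ there is a level with $np(u)=\tau$. At all lower levels both terms in \eqref{eq:iid} are at most $e^{-\tau}+o(1)$, by monotonicity. Letting $\tau\to\infty$ completes the proof. \qed

\section{Analysis of the tails}\label{sec:tail}

\subsection{Linear normalisation}

Recall that $T$ is \emph{regularly varying of index $\delta$} if $T(st)/T(t)\to s^\delta$ as $t\to0$, for all $s>0$. In that case $\log T(t)/\log t\to\delta$.

By Gnedenko's theorem \cite[Chapter 1]{R87}, the maxima of independent, identically distributed bounded variables can only have a Weibull or a Gumbel limit. The first occurs exactly when $T$ is regularly varying of positive index. The second forces $T(t)=o(t^\sigma)$ for all $\sigma$, which \eqref{eq:lower} excludes. We therefore have the following criterion.

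\begin{lemma}\label{lem:gnedenko}
An observable satisfying \eqref{eq:iid} has a classical limit law if and only if $T$ is regularly varying of some index $\delta>0$. The law is then Weibull of exponent $\delta$.
\end{lemma}

\subsection{Strange attractors of codimension one}

Here we prove Theorems~\ref{thm:codim} and \ref{thm:formula}. Since $\Lambda\ne\X$, the attractor has zero volume: otherwise \cite[Theorem 4.11]{B75} would make it an attractor for $f^{-1}$ as well, and hence open and closed.

\subsubsection{Location of the maximum}

Let $\G$ be the set of $\phi\in C^2(\X)$ which have a single maximiser $\z$ on $\Lambda$, with $d\phi(\z)\ne0$ and with the Hessian of $\phi|_{W^u(\z)}$ at $\z$ negative definite.

For any $\phi$, the pairs $(x,a)$ with $d\phi_a(x)=0$ form a $C^1$ affine bundle over $\X$ of total dimension $N$. Its part over $\Lambda$ is a null set, and so is the projection of that part to $\R^N$. Together with Lemma~\ref{lem:convex}, this shows that typical observables belong to $\G$.

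Let $\phi\in\G$. The differential $d\phi(\z)$ vanishes on $E^u(\z)$, so it does not vanish on $E^s(\z)$. Thus $\phi>u_\phi$ on one side of $\z$ in $W^s_{loc}(\z)$, and $\z$ is a boundary point.

The plaques of a rectangle are connected and disjoint, so they cross all its stable arcs in the same order. In a small rectangle around $\z$, the plaque of $\z$ is therefore the first or the last. Any observable $C^2$-close to $\phi$ has all its maximisers in this rectangle, decreases along stable arcs away from that plaque, and is strongly concave on it. Hence $\G$ is open and $W^u(\z)$ is locally constant on $\G$.

We recall the classical argument that $W^u(\z)$ is periodic. Cover $\Lambda$ by finitely many rectangles of diameter much smaller than $\eps$. A boundary point whose free arc has length at least $\eps$ lies on the first or last plaque of one of them, hence on one of finitely many unstable manifolds. This applies to $f^{-n}\z$ for all large $n$. So $W^u(\z)$ is periodic and belongs to this finite list. It contains a unique periodic point $\omega$. Backward iterates of $\z$ approach $\omega$ along its plaque, so this plaque is extremal in a small rectangle, and $\omega\in\B$. The same argument shows that $\B$ is finite. This proves (a).

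Conversely, near any $\omega\in\B$ there are $C^2$ coordinates $(x,s)$ centred at $\omega$ in which $W^u_{loc}(\omega)=\{s=0\}$ and $\Lambda\subset\{s\ge0\}$. The function $-s-|x|^2$, extended so as to be negative on the rest of $\Lambda$, belongs to $\G$ and selects $\omega$.

\subsubsection{Proof of Theorem~\ref{thm:codim}(b)}

Write $J,\lambda,\delta$ for the numbers in \eqref{eq:delta}. Take a rectangle $R=D\times K$ around $\omega$ with $f^{-q}D\subset D$, where $K$ is the intersection of $\Lambda$ with a stable arc. Replacing $\phi$ by $\phi\circ f^{qn}$ does not change $T$, so we may assume that $\z$ lies in the interior of $D$.

A $C^2$ contraction of an interval is $C^1$ linearisable. So there is a $C^1$ coordinate $y$ on $W^s_{loc}(\omega)$, with unit derivative at $\omega=0$, in which
$$f^q(x,y)=(f^qx,\pm\lambda y).$$
Since $\omega\in\B$, we may assume $K\subset[0,\infty)$. In \eqref{eq:product}, we now normalise $\nu$ so that $\rho(\omega,y)=1$ for all $y$. Invariance of $\mu$ gives $\mu(D'\times A)=\mu(f^qD'\times(\pm\lambda A))$ for Borel sets $A\subset K$ and small discs $D'$ around $\omega$. Dividing by $m(D')$ and shrinking $D'$, we get $\nu(A)=J\nu(\pm\lambda A)$. In particular $\nu(\{0\})=0$, so $K$ accumulates at $0$ and the sign is positive. Thus $\nu$ extends to a locally finite measure on $[0,\infty)$ with
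\begin{equation}\label{eq:scaling}
\nu(\lambda A)=J^{-1}\nu(A).
\end{equation}

Let $l(x,y)$ be the length of the stable arc from $(x,0)$ to $(x,y)$. We claim that, as $y\to0$ in $K$, the ratio $l(x,y)/y$ converges uniformly on $D$ to a positive continuous function. Fix a small $\eta>0$. Choose $n$ with $y'=\lambda^{-n}y\in(\lambda\eta,\eta]$, and put $x'=f^{-qn}x$. Bounded distortion along stable arcs gives, for small $y$,
$$\frac{l(x,y)}{y}=e^{O(\eta)}\cdot\frac{l(x',y')}{l(\omega,y')}\cdot\frac{l(\omega,y')}{y'}\cdot\prod_{j=1}^n\frac{\|Df^q|_{E^s(f^{-qj}x)}\|}{\lambda}.$$
As $y\to0$, the second factor tends to $1$ uniformly, because $x'\to\omega$ and $y'$ stays away from $0$. The third is as close to $1$ as we wish if $\eta$ is small. The product converges uniformly to a positive continuous function, since $E^s$ is H\"older and $f^{-qj}x\to\omega$ exponentially fast. Letting $\eta\to0$ proves the claim.

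Take a chart on $D$ centred at $\z$. By the claim and the definition of $\G$, there are $b>0$ and a positive definite quadratic form $\mathcal Q$ such that
\begin{equation}\label{eq:normalform}
u_\phi-\phi(x,y)=(1+o(1))\big(\mathcal Q(x)+by\big)\qquad\text{as }(x,y)\to(0,0),\ y\in K .
\end{equation}
Define
$$S(t)=C_0\int(t-by)_+^{k/2}\,d\nu(y),$$
where $C_0>0$ is the volume of $\{\mathcal Q<1\}$ times the density of $\rho\,dm$ at $\z$. Integrating in $x$ first, we find that for each $\eta>0$ and all small $t$,
$$(1-\eta)S((1-\eta)t)\le T(t)\le(1+\eta)S((1+\eta)t).$$
The function $S$ is continuous and positive on $(0,\infty)$. By \eqref{eq:scaling}, $S(\lambda t)=\lambda^{k/2}J^{-1}S(t)=\lambda^\delta S(t)$. Hence $S(t)=t^\delta P(\log t)$ with $P$ continuous, positive and $|\log\lambda|$-periodic. Uniform continuity of $P$ now gives $T(t)/S(t)\to1$.

Suppose that $P$ were constant. Since
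$$\int_0^\infty e^{-st}S(t)\,dt=C s^{-k/2-1}\int e^{-sby}\,d\nu(y),$$
the Laplace transform of $\nu$ would be a multiple of $s^{-\gamma}$, with $\gamma=\delta-k/2>0$. Then $d\nu=cy^{\gamma-1}dy$, so $K$ would contain an interval and $\Lambda$ would have interior points. This is impossible as $\Lambda$ has zero volume, and (b) is proved.

\subsubsection{Proof of Theorem~\ref{thm:codim}(c)}

Since we want an open set of observables, we cannot simply quote Theorem~\ref{thm:poisson}. Remove from $\G$ the observables whose maximiser is one of the finitely many points of $\B$. The maximiser depends continuously on the observable, so the remaining set is open. By the implicit function theorem, $a\mapsto\z(a)$ is locally a submersion onto $W^u(\omega)$. So the remaining set still contains the typical observables, and still selects every $\omega\in\B$. We keep the name $\G$ for it. Now $\z$ is not periodic, and we show that \eqref{eq:iid} holds for every $\phi\in\G$.

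Properties (L1) and (L2) hold for $\phi$ on a small rectangle around $\z$. Let $U=U(u_\phi-t)$ and $p=T(t)$. By \eqref{eq:normalform}, $U$ is contained in a product $D_t\times K_t$, where $D_t$ is a disc of radius $C\sqrt t$ around $\z$ and $K_t$ is the part of $K$ within distance $Ct$ of $\z$. By \eqref{eq:scaling} and (b), $\mu(D_t\times K_t)\le Cp$.

Suppose that $x$ and $f^nx$ both lie in $D_t\times K_t$. The stable arc joining $f^nx$ to the plaque of $\z$ has length $O(t)$, as does the image under $f^n$ of the arc joining $x$ to that plaque. We estimate the proportion of such $x$ on each plaque. Write $\Delta=D_t\times\{y\}$. Each component of $f^nW_y\cap(D_t\times K)$ which meets $f^n\Delta$ has diameter $O(\sqrt t)$ and volume $O(t^{k/2})$. Distinct plaques are separated by a fixed distance within any unstable manifold. So, for $n$ larger than a constant, the discs of radius
$$r_n=c\min\{1,\theta^{-n}\sqrt t\}$$
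around the plaque pieces in question are disjoint. Their preimages under $f^n$ lie in a disc of radius $C\sqrt t$ containing $\Delta$, where we have increased $\theta$, if necessary, so that $\|Df^{-n}|_{E^u}\|\le C\theta^n$. By bounded distortion of $J^uf^n$, the proportion of $\Delta$ which $f^n$ maps into $D_t\times K$ is at most $C(\sqrt t/r_n)^k$. Therefore
$$\mu(U\cap f^{-n}U)\le Cp\,\big(\theta^{n}+\sqrt t\big).$$
As $\z$ is not periodic, the least $n\geq1$ with $U\cap f^{-n}U\ne\emptyset$ tends to infinity as $t\to0$. Since $|\log p|=O(|\log t|)$, it follows that
$$\sum_{1\le n\le(\log p)^2}\mu(U\cap f^{-n}U)=o(p).$$
With this in place of Lemma~\ref{lem:short}, the proof of Theorem~\ref{thm:poisson} gives the error $o(np)$, and hence \eqref{eq:iid}.

If $T$ were regularly varying, its index would be $\delta$ by (b), and $P$ would be invariant under all translations. So there is no classical limit law, by Lemma~\ref{lem:gnedenko}. Finally $n_jT(\lambda^jt)\to t^\delta P(\log t)$, and \eqref{eq:iid} gives the limit along $n_j$. \qed

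\subsubsection{Proof of Theorem~\ref{thm:formula}(a)}

For $g$ close to $f$ in the $C^1$ topology, use the conjugacy given by structural stability to identify its attractor with $\Lambda$. The conjugacy preserves the order of nearby plaques, since they stay disjoint along a path from $f$ to $g$. So it preserves $\B$. Under this identification, $\psi^u_g=\log J^ug$ and $\psi^s_g=\log\|Dg|_{E^s}\|$ depend continuously on $g$ in the uniform norm. By (H3) and upper semicontinuity of entropy, the SRB measure $\mu_g$ depends continuously on $g$ among $C^2$ maps. Hence $d_s$ and each $\delta_\omega$ are continuous, which gives openness.

For density it suffices, as $\B$ is finite, to destroy a single equality $\delta_\omega=k/2+d_s$, which we may assume holds for $f$. Take a compactly supported diffeomorphism $\Theta$ of $\R^d$ which is $C^1$-close to the identity and fixes $0$. In a chart centred at $\omega$, put $g_i(x)=f(\Theta(ix)/i)$. We choose $D\Theta(0)$ to be the identity on $E^u(\omega)$ and a scalar different from $1$ on $E^s(\omega)$. The maps $g_i$ are as $C^1$-close to $f$ as we wish for large $i$, and $\delta_\omega(g_i)$ is a constant different from $\delta_\omega(f)$. It remains to show that $d_s(g_i)\to d_s(f)$.

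The maps $g_i$ converge uniformly to $f$, and agree with it outside shrinking neighbourhoods of $\omega$. So the conjugacies tend to the identity. The invariant bundles are determined, up to an exponentially small error, by finitely many iterates. Hence $\psi^{u}_{g_i}\to\psi^{u}_f$ and $\psi^{s}_{g_i}\to\psi^{s}_f$ locally uniformly off the orbit $\Omega$ of $\omega$. We may also assume that $|\psi^u_{g_i}-\psi^u_f|\le\eta<q^{-1}\log J_\omega$ everywhere.

Let $\mu'$ be a limit point of $\mu_{g_i}$, and put $s=\mu'(\Omega)$. Passing to the limit in $h(\mu_{g_i})=\int\psi^u_{g_i}\,d\mu_{g_i}$ gives the first inequality in
$$-\eta s\le h(\mu')-\int\psi^u_f\,d\mu'\le-s\,q^{-1}\log J_\omega .$$
The second follows by splitting off the part of $\mu'$ carried by $\Omega$ and applying (H3) to the rest. Thus $s=0$, and $\mu'=\mu$ by uniqueness. It follows that both integrals defining $d_s(g_i)$ converge to those for $f$. \qed

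\subsubsection{Proof of Theorem~\ref{thm:formula}(b)}

We adjust Smale's DA construction (see \cite[Section 17.2]{KH95}). Take a toral automorphism with eigenvalues $\lambda_1>1>\lambda_2>0$ and eigencoordinates $(x_1,x_2)$ near $0$. Given $\lambda\in(0,1)$, replace it in a small disc by
$$f(x_1,x_2)=\big(\lambda_1x_1,\ g(|x|)\,x_2\big).$$
Here $g$ is smooth and non-increasing, is a constant greater than $1$ near $0$, equals $\lambda_2$ near the boundary of the disc, and satisfies
$$g(r)+rg'(r)>0,\qquad g(r_0)=1,\qquad r_0g'(r_0)=\lambda-1$$
for some $r_0$. Such a function is obtained by taking $\log g$, as a function of $\log r$, to have slope in $(-1,0]$.

The derivative of $f$ is triangular, with diagonal entries $\lambda_1$ and $g+g'x_2^2/|x|>0$, and $f$ is a diffeomorphism with a source at $0$. The disc $V=\{|x|<r_0\}$ satisfies $V\subset fV$, and $|f(x)|>|x|$ on $V\setminus\{0\}$. So $V$ lies in the basin of repulsion of $0$. Outside $V$ the second diagonal entry is less than $1$, except at the points $(\pm r_0,0)$, which belong to $fV$. Hence the complement of the basin is a hyperbolic attracting set, and it contains a transitive attractor $\Lambda$.

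The stable manifold of the fixed point $\omega=(0,r_0)$ contains the half-line $\{x_1=0,\ x_2>0\}$. This half-line is dense in the torus and so meets the basin of $\Lambda$. Thus $\omega\in\Lambda$, and $\Lambda$ is mixing because it contains a fixed point. The arc from $\omega$ to $0$ is free, so $\omega\in\B$. Finally $J_\omega=\lambda_1$ and $\lambda_\omega=\lambda$, so $\delta_\omega=\frac12+\log\lambda_1/|\log\lambda|$ takes every value in $(1/2,\infty)$. \qed

\subsection{Anosov diffeomorphisms}

We now prove Theorem~\ref{thm:anosov}. By Lemma~\ref{lem:convex}, for almost every $a$ the function $\phi_a$ has a single maximiser $\z(a)$ on $\X$, with negative definite Hessian. For small $t$,
\begin{equation}\label{eq:balls}
\mu\big(B(\z(a),c\sqrt t)\big)\le T(t)\le\mu\big(B(\z(a),C\sqrt t)\big).
\end{equation}
Near such a parameter, $a\mapsto\z(a)$ is a $C^1$ submersion, by the implicit function theorem. So the maximiser of a typical observable avoids any given set of zero volume.

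If $f$ preserves a volume with continuous positive density, then its normalisation is $\mu$, and $T(t)\sim ct^{d/2}$. Theorem~\ref{thm:poisson} and Lemma~\ref{lem:gnedenko} give (a).

\subsubsection{The dissipative case}

Assume that there is no such volume. Then $\mu\ne\mu_-$. Indeed, if they were equal, the potentials defining them would be cohomologous, as both have pressure $0$. Then $|\det Df^n|=1$ at all fixed points of $f^n$, and $f$ would preserve such a volume by \cite[Theorem 4.14]{B75}.

Choose a Lipschitz function $\psi$ with $\int\psi\,d\mu<0<\int\psi\,d\mu_-$, and put $A_n=\{\sum_{j=0}^{n-1}\psi\circ f^{-j}\ge0\}$. The large deviation bound for $\mu$ \cite{Y90} gives $\mu(A_n)\le Ce^{-2\gamma n}$ for some $\gamma>0$. Let $r_n=L_0^{-n}$, where $L_0>1$ is a Lipschitz constant for $f^{-1}$. The sum defining $A_n$ varies by a bounded amount on balls of radius $r_n$. For volume-almost every $z$, the backward orbit equidistributes with respect to $\mu_-$, so $B(z,r_n)\cap\X\subset A_n$ for large $n$. On the other hand, by Fubini's theorem,
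$$\int_\X\mu\big(B(z,r_n)\cap A_n\big)\,dz\le Cr_n^d\,e^{-2\gamma n}.$$
The Borel--Cantelli lemma now shows that, for almost every $z$, we have $\mu(B(z,r_n))\le r_n^de^{-\gamma n}$ for all large $n$. With \eqref{eq:balls}, this proves that typical observables satisfy $\liminf_{t\to0}\log T(t)/\log t>d/2$.

Suppose that such a $T$ is regularly varying. Its index $\delta$ then exceeds $d/2$. By \eqref{eq:balls}, the maximiser $z$ satisfies, with $\sigma=2\delta>d$ and some $C$,
\begin{equation}\label{eq:rv}
\limsup_{r\to0}\frac{\mu(B(z,sr))}{\mu(B(z,r))}\le Cs^\sigma\qquad\text{for all }s>0 .
\end{equation}
So (b) follows from Theorem~\ref{thm:poisson}, Lemma~\ref{lem:gnedenko} and the next lemma.

\begin{lemma}
The set of $z\in\X$ satisfying \eqref{eq:rv} for some $\sigma>d$ and $C$ has zero volume.
\end{lemma}

\begin{proof}
Otherwise there are fixed $\sigma>d$ and $C$, and a set of positive outer volume on which the upper limit is at most $Cs^\sigma$ for all $s<1$, and at most $C$ for $s=3$. Fix $s<1$. There are $r_0>0$ and a subset $Z$ of positive outer volume on which both ratios obey these bounds, with $2C$ in place of $C$, for all $r<r_0$.

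Let $z\in Z$ be a density point of $Z$. For small $r$, every point of $B(z,r)\cap\X$ is within $sr/2$ of $Z$. So $B(z,r)\cap\X$ is covered by at most $C_ds^{-d}$ balls $B(z_i,sr)$ with $z_i\in Z\cap B(z,2r)$, where $C_d$ depends only on $d$. Therefore
$$\mu(B(z,r))\le C_ds^{-d}\cdot2Cs^\sigma\mu(B(z,3r))\le4C_dC^2s^{\sigma-d}\mu(B(z,r)).$$
Since $\mu$ has full support, this is false for small $s$.
\end{proof}

\subsubsection{The exponent in codimension one}

Finally, let $\dim E^s=1$. Take a rectangle $D\times K$ around a point $z$, and let $K_r=K\cap B(z,r)$. By transversality and \eqref{eq:product},
$$cr^k\nu(K_{cr})\le\mu(B(z,r))\le Cr^k\nu(K_{Cr}).$$
Put $s_n=\|Df^{-n}|_{E^s(z)}\|^{-1}$. By bounded distortion along stable arcs, for suitable fixed $\eps$ and $\eps'$,
$$D\times K_{cs_n}\subset f^nB_n(f^{-n}z,\eps),\qquad f^nB_n(f^{-n}z,\eps')\subset D\times K_{Cs_n}.$$
Changing $s_n$ by a constant factor amounts to changing $n$ by a bounded amount. So (H3) gives
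$$\mu(B(z,s_n))\asymp\frac{s_n^k}{J^uf^n(f^{-n}z)} .$$
For volume-almost every $z$ we have $-\frac1n\log s_n\to\chi^s(\mu_-)$ and $\frac1n\log J^uf^n(f^{-n}z)\to\chi^u(\mu_-)$. Hence $\log\mu(B(z,r))/\log r\to k+\chi^u(\mu_-)/\chi^s(\mu_-)$, and \eqref{eq:balls} completes the proof of Theorem~\ref{thm:anosov}. \qed

\end{document}
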